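# Vertex Cover on Random Triangulations and Planar Maps in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

VertexCover is NP-hard on planar graphs, even on triangulations, and the classical running time $2^{O(\sqrt n)}$ for planar graphs is optimal under the exponential time hypothesis. Much less is known about typical planar instances. For uniformly random triangulations and planar maps, the best previous bound that we are aware of is $2^{n^{1/4+o(1)}}$, which follows from their diameter.

We show that VertexCover can be solved exactly in expected time $n\cdot 2^{O(\sqrt{\log n})}$ on uniformly random maximal planar graphs, planar maps, and simple planar maps. In the last two models the same holds for DominatingSet.

The reason is structural. One application of a standard reduction rule leaves a graph of treewidth $O(\sqrt{\log n})$. To prove this, we translate the effect of the rule into a percolation process with independent marks, and we show that this process is subcritical.

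## 1 Introduction

A *vertex cover* of a graph is a set of vertices that meets every edge, and VertexCover asks for one of minimum size. Taking complements turns it into IndependentSet. Both problems are NP-hard on planar graphs, and they stay hard when every face is a triangle [14]. The separator algorithm of Lipton and Tarjan [18] solves them on planar graphs in time $2^{O(\sqrt n)}$. Under the exponential time hypothesis this cannot be improved to $2^{o(\sqrt n)}$ [13].

These results leave open whether hard planar instances are typical. Average-case analysis is one of the motivations for studying uniformly random planar structures (see, e.g., [15]), and their geometry is by now well understood. In particular, random planar maps, simple maps, and triangulations have diameter $n^{1/4+o(1)}$ [1, 6, 11]. The treewidth of a planar graph is at most linear in its diameter [13], so dynamic programming typically takes time $2^{n^{1/4+o(1)}}$. To the best of our knowledge, no polynomial or quasi-polynomial bound was known in any of these models.

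Reduction rules are a natural way to do better. Alber, Fellows, and Niedermeier [2] found in experiments that their rules for DominatingSet remove almost all vertices of randomly generated, though not uniformly distributed, planar graphs. Rigorous results exist for other random models. Karp and Sipser [16] analyzed leaf removal on sparse Erdős–Rényi graphs. Bläsius, Fischbeck, Friedrich, and Katzmann [8] solved VertexCover in polynomial time on hyperbolic random graphs, by applying the dominance rule once and running a dynamic program on the remainder. Both analyses use that the model is generated from independent edges or independent points. A uniformly random planar map has no such description.

We analyze the two-phase algorithm of [8], restricted to the simplest cases of the dominance rule. In a triangulation it selects the neighbors of all vertices of degree 3, and in a map it selects the neighbors of all leaves. We prove that the remaining graph has treewidth $O(\sqrt{\log n})$, with a tail bound strong enough to give expected running time $n^{1+o(1)}$. The algorithm is deterministic, always returns an optimal solution, and does not need the embedding.

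Our analysis uses *peeling*, the step-by-step exploration of a random map. It was introduced to percolation by Angel [3] and developed further in [4, 19]. Our two explorations are close to the vertex peeling of Richier [20] and the edge peeling of Budd [10]. Exponential bounds on subcritical clusters are known for independent percolation on triangulations [7] and for independent bond percolation on bipartite maps [12]. They do not apply here, since the vertices we delete are determined by the map itself. We therefore add two ingredients. The first is an exact identity in distribution that replaces the reduction rule by independent marks on faces or half-edges. The second is a criterion that turns a drift inequality into an exponential bound on the size of the whole cluster, including the parts that the exploration cuts off along the way.

## 2 Preliminaries

For a graph $G$ and a vertex set $S$, we write $G-S$ for the graph obtained by deleting $S$. A random variable $X$ has an *exponential tail* if $\Pr[X\ge k]\le Ce^{-\eta k}$ for all $k$. Throughout, $C$ and $\eta$ denote positive constants that may change between statements.

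**Planar Maps.** A *map* is a connected multigraph embedded in the sphere, up to orientation-preserving homeomorphism. Every edge consists of two *half-edges*, and a *corner* is the sector between two consecutive half-edges at a vertex. All maps are *rooted* at a half-edge, whose vertex is the *root vertex*. The single vertex also counts as a map. A map is *simple* if it has no loops or parallel edges. A *triangulation* is a simple map in which all faces are triangles.

We consider three uniform distributions. A *random triangulation* of size $n$ is uniform among the triangulations with $n$ vertices. A *random map* or *random simple map* of size $n$ is uniform among the maps or simple maps with $n$ edges. We assume $n\ge5$. For VertexCover, a loop may either be ignored or force its vertex into the cover. Our results hold under both conventions.

A *Boltzmann* object is drawn from a weighted class with probability proportional to its weight. We now specify the weights.

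**Counting Triangulations.** A *disk* of perimeter $p\ge3$ is a simple plane graph whose outer face is bounded by a cycle $v_0,\dots,v_{p-1}$, with $v_0$ distinguished, and whose inner faces are triangles. Chords are allowed. A single edge is the disk of perimeter 2, and a single vertex is the disk of perimeter 1. We identify triangulations with disks of perimeter 3. Brown [9] showed that for $p\ge 3$ the number of disks with $k$ inner vertices is
$$\frac{2\,(2p-3)!\,(4k+2p-5)!}{(p-1)!\,(p-3)!\;k!\,(3k+2p-3)!}.$$
For fixed $p$ this is $\Theta((256/27)^k k^{-5/2})$. We give such a disk weight $(27/256)^k$ and let $Z_p$ be the total weight of the disks of perimeter $p$. Lagrange inversion gives
$$\sum_{k\ge0} \frac{(4k+r-1)!}{k!\,(3k+r)!}\Big(\frac{27}{256}\Big)^k=\frac{(4/3)^r}{r}.$$
Taking four times this identity for $r=2p-4$ and subtracting three times the identity for $r=2p-3$ yields
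$$Z_p=\frac{2\,(2p-4)!}{p!\,(p-2)!}\Big(\frac{16}{9}\Big)^{p-2}\sim C\Big(\frac{64}9\Big)^{p}p^{-5/2}.\tag{1}$$
The formula also holds for $p=2$. Summing over $p$, we get
$$B(y):=\sum_{p\ge2}Z_py^{p-1}=\frac{4y}{3}\cdot\frac{1+2\rho}{(1+\rho)^2},\qquad \rho=\sqrt{1-64y/9}.$$
In particular,
$$B(27/256)=1/8,\qquad B(9/64)=3/16,\qquad B'(9/64)=8/3.\tag{2}$$

**Counting Maps.** There are $\Theta(12^nn^{-5/2})$ maps with $n$ edges. We give each of them weight $12^{-n}$, and the total weight is $4/3$ [22]. Let $W_p$ be the total weight of the maps whose root vertex has degree $p$, and let $W(y)=\sum_{p\ge0} W_py^p$. Tutte's equation [23], in its dual form, reads
$$12\,(W(y)-1)=y^2W(y)^2+y\,\frac{yW(y)-4/3}{y-1}.$$
Its solution is
$$W(y)=\frac{y^2-12y+12-\sqrt{(2+y)(6-5y)^3/3}}{2y^2(1-y)}.$$
The dominant singularity is at $6/5$, and we obtain
$$W_p\sim C(5/6)^pp^{-5/2},\qquad W(6/5)=5/3,\qquad W'(6/5)=50/9,\tag{3}$$
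$$W(1+\varepsilon)=\tfrac43+\tfrac89\varepsilon+\tfrac{44}{27}\varepsilon^2+\tfrac{304}{81}\varepsilon^3+O(\varepsilon^4).\tag{4}$$
There are $\Theta(8^nn^{-5/2})$ simple maps with $n$ edges [5]. Within this class we use the weight $8^{-n}$.

In each of the three models, the Boltzmann object has size $n$ with probability $\Theta(n^{-5/2})$. It therefore has finite expected size. Conditioned on its size, it is uniform.

**Treewidth.** We write $\operatorname{tw}(G)$ for the treewidth of $G$ and refer to [13] for the definition and the following facts. A planar graph with $k$ vertices has treewidth $O(\sqrt k)$. Deleting a vertex lowers the treewidth by at most one. Adding a vertex whose neighbors form a clique of size at most 3 gives a graph of treewidth at most $\max\{3,\operatorname{tw}(G)\}$. Given a tree decomposition of width $t$, VertexCover and DominatingSet can be solved in time $2^{O(t)}n$. This remains true if some vertices are exempt from being dominated. Finally, a tree decomposition of width at most $2\operatorname{tw}(G)+1$ can be found in time $2^{O(\operatorname{tw}(G))}n$ [17].

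## 3 Vertex Cover on Random Planar Maps

We call a vertex a *witness* if it has degree 3 in the triangulation model, or degree 1 in the two map models. The neighbors of a witness form a clique. In an instance of size at least 5 no two witnesses are adjacent, since otherwise the graph would be $K_4$ or a single edge. Let $D$ be the set of all neighbors of witnesses.

Some minimum vertex cover contains $D$. Indeed, suppose that a minimum cover misses a neighbor $u$ of a witness $v$. Then it contains $v$ and all other neighbors of $v$, because they are adjacent to $u$. Exchanging $v$ for $u$ gives a minimum cover with more vertices in $D$. Hence it suffices to solve the problem on $G-D$, and this leads to our main theorem.

**Theorem 1.** *Let $G$ be a random triangulation, a random map, or a random simple map of size $n$. Then VertexCover on $G$ can be solved in expected time $n\cdot2^{O(\sqrt{\log n})}$.*

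We work with Boltzmann objects and condition on the size only at the end. Section 3.1 replaces the witnesses by independent marks. Section 3.2 gives a general criterion for an exploration to end quickly. We apply it to triangulations in Section 3.3 and to maps in Section 3.4. Section 3.5 derives the treewidth bound and the theorem.

### 3.1 From Witnesses to Independent Marks

In a triangulation, a vertex is *inner* if it is not on the outer face. In the map models, a vertex is *inner* if it is not the root vertex. The *core* of $G$ is obtained by deleting inner witnesses, including newly created ones, until none is left. It does not depend on the order of the deletions: it is the largest subgraph that contains the non-inner vertices and in which every inner vertex has degree at least 4 (for triangulations) or at least 2 (for maps). An inner vertex of the core is *spared* if it is not adjacent to an inner witness of $G$.

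We compare the spared vertices with the following process. In a triangulation, we mark every face independently with probability $\mu$. In a map, we mark every half-edge independently with probability $\mu$. A vertex is *open* if nothing incident to it is marked. A *cluster* is a connected component of the subgraph induced by the open vertices.

**Lemma 2.** *Let $G$ be a Boltzmann triangulation, map, or simple map, and let $\mu=27/256$, $1/13$, or $1/9$, respectively. Conditioned on the core, the set of spared vertices has the same distribution as the set of open inner vertices of the core.*

*Proof.* We start with triangulations and set $x=27/256$. Call a triangulation *stacked* if its core is the outer triangle. Every triangulation arises in a unique way from its core by filling each inner face with a stacked triangulation. Given the core, the fillings are therefore independent. A filling $T$ with $|T|$ inner vertices has probability proportional to $x^{|T|}$. All inner witnesses of $G$ are inner vertices of fillings.

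Fix an inner face of the core and a subset $U$ of its three vertices. For a filling $T$, let $A(T)$ be the set of its inner vertices of degree 3 that have a neighbor in $U$. Let $\varphi(T)$ be the number of its inner faces that have a vertex in $U$. The vertices of $A(T)$ are pairwise non-adjacent. Deleting a set $S\subseteq A(T)$ thus gives a stacked triangulation $T'$ together with $|S|$ distinct inner faces that meet $U$. This is a bijection, whose inverse inserts a vertex into each of these faces. By inclusion–exclusion,
$$\sum_{T:\,A(T)=\emptyset}x^{|T|}=\sum_T\sum_{S\subseteq A(T)}(-1)^{|S|}x^{|T|}=\sum_{T'}x^{|T'|}(1-x)^{\varphi(T')}.$$
The sums converge absolutely. Stacked triangulations with $k$ inner vertices correspond to ternary trees, so there are at most $(27/4)^k$ of them. Each has $2k+1$ inner faces, and $x(1+x)^2<4/27$.

After normalization, the left side is the probability that no vertex of $U$ is adjacent to a witness inside the filling. The right side is the probability that no vertex of $U$ lies on a marked face of the filling. As this holds for every $U$, the two random subsets of the three vertices have the same distribution. The claim follows from the independence of the fillings.

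For maps and simple maps, let $x=1/12$ and $x=1/8$, respectively, so that $1-\mu=1/(1+x)$. The map arises from its core by planting a plane tree in every corner, where the corner at the root is split in two. Given the core, the trees are independent. Their total weight $\tau$ satisfies $\tau=1/(1-x\tau)$.

Consider a corner at an inner core vertex $v$. The probability that its tree contains no leaf adjacent to $v$ is
$$\frac1\tau\cdot\frac1{1-x(\tau-1)}.$$
Assign to the corner the half-edges of its tree at $v$, together with the core half-edge that follows the corner. The probability that none of them is marked is
$$\frac1\tau\cdot\frac{1-\mu}{1-(1-\mu)x\tau}=\frac1\tau\cdot\frac1{1+x-x\tau}.$$
The two probabilities agree, and in both processes different corners are independent. ∎

It remains to bound the clusters. The next lemma reduces this to the cluster of the root vertex, which we take to be empty if that vertex is not open.

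**Lemma 3.** *If the size of the cluster of the root vertex in a marked Boltzmann triangulation or map has an exponential tail, then so does the size of the largest cluster.*

*Proof.* Let $m$ be the number of edges and let $k\ge2$. Moving the root to a uniformly random half-edge preserves the distribution. If some cluster has at least $k$ vertices, then it contains the new root vertex with probability at least $1/(2m)$. For every $L$, the probability that such a cluster exists is thus at most
$$\Pr[m>L]+2L\cdot Ce^{-\eta k}\le \mathbb E[m]/L+2LCe^{-\eta k}.$$
Choosing $L=e^{\eta k/2}$ proves the claim. ∎

### 3.2 A Criterion for Short Explorations

We will explore a cluster while maintaining a collection of unexplored regions, called *holes*. A hole has a perimeter $p$ and a number $a$ of *active* boundary elements, through which the cluster may enter it.

Formally, we consider a multitype branching process whose individuals are holes of type $(a,p)$ with $1\le a\le p$. A *step* replaces a hole by finitely many children. Its distribution depends only on the type, and different holes evolve independently. Children without active elements are dropped. Let $N$ be the total number of steps when we start from one hole. We require three conditions.

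**(A)** For every initial type $(a,p)$ we have $\mathbb E[N]<\infty$ and $N\ge a/2$.

**(B)** Every step comes with a random variable $X\ge1$ such that there are at most $X$ children, with at most $a+X$ active elements in total. For some $\delta>0$, the expectation $\mathbb E[e^{\delta X}]$ is bounded uniformly over all types.

**(C)** There is a countable probability space $(\Omega,\pi)$ of *patterns*, with a *gain* $g\colon\Omega\to\mathbb N_0$ and a *loss* $\ell\colon\Omega\to\mathbb N_0$, such that
$$\mathbb E_\pi[g]<1+\mathbb E_\pi[\ell]\qquad\text{and}\qquad\pi(g=0,\ \ell\ge j)>0\ \text{ for all } j.$$
Each pattern $\omega$ corresponds to an event $E_\omega$ of the step. Any finitely many of these events are disjoint for large $p$, and $\Pr[E_\omega]\to\pi(\omega)$ as $p\to\infty$, uniformly in $a$. On $E_\omega$, all children except one *main* child have perimeter bounded in terms of $\omega$. The main child has at most
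$$\bar a(a,\omega)=\begin{cases}0&\text{if }a=1\text{ and }g(\omega)=0,\\ g(\omega)+\max\{a-1-\ell(\omega),\,1\}&\text{otherwise}\end{cases}$$
active elements.

Condition (C) only controls the main child. The active elements counted by the loss need not disappear, as they can move to the other children. The proof uses (A) to show that they cost almost nothing there.

**Lemma 4.** *Under (A), (B), and (C), there are constants $C$ and $\eta>0$ such that $\mathbb E[e^{\eta N}]\le C^a$ for every initial type $(a,p)$.*

*Proof.* We define a potential and then group the steps into rounds in which it decreases in expectation.

*The potential.* Choose $j$ with $\mathbb E[g]<1+\mathbb E[\min\{\ell,j\}]$ and replace $\ell$ by $\min\{\ell,j\}$. This can only increase $\bar a$. Let $4c=1+\mathbb E[\ell]-\mathbb E[g]>0$ and $\pi_0=\pi(g=0,\ell=j)>0$. For constants $A_1,A_2\ge1$, define
$$h(0)=0,\qquad h(1)=A_1,\qquad h(a)=A_1+A_2+a\quad(a\ge2).$$
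The *potential* of a collection of holes is the sum of their values $h(a)$. Let $\Delta(a,\omega)=h(\bar a(a,\omega))-h(a)$. There are three cases.

- If $a\ge j+3$, then $\Delta=g-1-\ell$, so $\mathbb E_\pi[\Delta]=-4c$.
- If $2\le a\le j+2$, then $\Delta\le g$, and $\Delta\le-A_2$ when $g=0$ and $\ell=j$. So $\mathbb E_\pi[\Delta]\le\mathbb E[g]-\pi_0A_2$.
- If $a=1$, then $\Delta\le A_2+g+1$, and $\Delta=-A_1$ when $g=0$. So $\mathbb E_\pi[\Delta]\le A_2+\mathbb E[g]+1-\pi_0A_1$.

We choose first $A_2$ and then $A_1$ so that $\mathbb E_\pi[\Delta]\le-4c$ for all $a\ge1$. With $K=A_1+A_2+j+2$ we have $-K\le\Delta\le g+K$ and $a\le h(a)\le a+K$. By (B), a step increases the potential by at most $(K+1)X$.

*Large holes.* For a threshold $p_0$, call a hole *large* if its perimeter exceeds $p_0$, and *small* otherwise. Consider a step on a large hole, and let $Y_1$ be the potential of its large children minus $h(a)$. Fix $\varepsilon>0$ and a finite set $\Omega_0$ with $\pi(\Omega_0)\ge1-\varepsilon$. If $p_0$ is large enough, then on each $E_\omega$ with $\omega\in\Omega_0$ only the main child can be large. Writing $E^*$ for the event that none of these events occurs, we get
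$$\mathbb E[\max\{Y_1,-K\}]\le\sum_{\omega\in\Omega_0}\Pr[E_\omega]\,\Delta(a,\omega)+(K+1)\,\mathbb E[X\mathbf 1_{E^*}].$$
As $p_0\to\infty$, the sum is at most $-4c+K\varepsilon+o(1)$, uniformly over all large types. The last term is $O(\sqrt\varepsilon)+o(1)$ by (B) and the Cauchy–Schwarz inequality. We fix $\varepsilon$ and then $p_0$ so that
$$\mathbb E[\max\{Y_1,-K\}]\le-3c\quad\text{for all large types.}\tag{5}$$

*Small holes.* Start from a small hole, and let $H_m$ be the potential of the $m$-th generation of its descendants. By (A), a hole with $a$ active elements accounts for at least $a/2$ steps, while $h(a)\le(K+1)a$. Hence $H_m\le2(K+1)N$. Moreover, $H_m=0$ for $m\ge N$. Dominated convergence gives $\mathbb E[H_m]\to0$. There are only finitely many small types, so we can fix $m\ge1$ such that all of them satisfy
$$\mathbb E[H_m]\le\min\{1/2,\ c/\sup\mathbb E[X]\},\tag{6}$$
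where the supremum is over all types.

*Rounds.* A *round* on a small hole runs $m$ generations, and we set $Y=H_m-1$. A round on a large hole performs one step and then runs $m$ generations on each small child. In this case, let $Y$ be $\max\{Y_1,-K\}$ plus the values $H_m$ of the small children. In both cases $Y\ge-K$, and $Y$ is an upper bound on the change of the potential. By (5) and (6), we have $\mathbb E[Y]\le-c'$ with $c'=\min\{2c,1/2\}$.

Let $S$ be the number of steps in the round, and let $\Sigma$ be the sum of $X$ over these steps. Then $S\le\Sigma$ and $|Y|\le C\Sigma$. To bound $\Sigma$, let $\psi_i(t)$ be the supremum, over all types, of the moment generating function of the sum of $X$ over the first $i$ generations. For $t\ge0$ we have
$$\psi_0(t)=1,\qquad\psi_{i+1}(t)\le\sup\mathbb E\big[(e^t\psi_i(t))^X\big].$$
By (B) and induction, $\psi_i(t)\to1$ as $t\downarrow0$. A round spans at most $m+1$ generations, so $\Sigma$ has a uniformly bounded exponential moment.

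Choose $\gamma>0$ such that $\mathbb E[Y+\gamma S]\le-c'/2$ for all types. Since $e^z\le1+z+z^2e^{|z|}$, there is a $\lambda>0$ with $\mathbb E[e^{\lambda(Y+\gamma S)}]\le1$ for all types. If we perform rounds one after another, then
$$\exp\big(\lambda\cdot\text{potential}+\lambda\gamma\cdot\text{number of steps so far}\big)$$
is a nonnegative supermartingale. The process ends almost surely, and Fatou's lemma gives $\mathbb E[e^{\lambda\gamma N}]\le e^{\lambda h(a)}\le e^{\lambda(K+1)a}$. ∎

### 3.3 Clusters in Triangulations

In this section, $x=27/256$ and $s=9/64$, so that $x/s=3/4$. Faces are marked with probability $x$, and we write $f=1-x$.

A hole of type $(a,p)$ is a Boltzmann disk $H$ of perimeter $p$ with independently marked inner faces, in which $v_0,\dots,v_{a-1}$ are active. A vertex is *open in $H$* if it lies on no marked inner face of $H$. A step deletes the vertex $u=v_0$. For $p=1$ there is no child. For $p=2$ the child is the vertex $v_1$, which we declare active.

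Now let $p\ge3$. The neighbors of $u$ form a path from $v_1$ to $v_{p-1}$, which we call the *upper path*. The *lower path* is $v_1,\dots,v_{p-1}$. The common vertices of the two paths cut $H-u$ into a chain of disks $H_1,\dots,H_m$, called *pieces*. Each piece lies between two consecutive common vertices. We call the one with smaller index its *first* vertex and the other its *last* vertex.

Suppose that $H_i$ contains $k_i\ge1$ edges of the lower path and $b_i+1\ge1$ edges of the upper path. Then it has perimeter $k_i+b_i+1$, and it is a single edge if $k_i=1$ and $b_i=0$. Conversely, every such chain with $\sum_i k_i=p-2$ comes from exactly one disk of perimeter $p$. The list $(k_i,b_i)_{i\le m}$ therefore has probability
$$\frac1{Z_p}\prod_{i=1}^m x^{b_i}Z_{k_i+b_i+1}.\tag{7}$$
The number of inner faces at $u$ is $F=\sum_i(b_i+1)$. Given the list, $u$ is open in $H$ with probability $f^F$.

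The pieces are the children of $H$. A vertex of $H_i$ is active in $H_i$ if at least one of the following holds:

1. it was active in $H$;
2. it is the first vertex of $H_i$, and $a\ge2$;
3. it lies on the upper path, and $u$ is open in $H$.

Each rule selects either nothing or an arc of the boundary of $H_i$ that contains the first vertex. The active vertices thus form an arc, and we root $H_i$ at its beginning (at the first vertex if the whole boundary is active). Given the list and the marks at $u$, the pieces are independent Boltzmann disks with independent marks. Shifting the root along the boundary preserves this distribution. Hence we obtain a branching process as in Section 3.2.

**Lemma 5.** *If a path of vertices that are open in $H$ leads from an active vertex to $w$, then $w$ is deleted in some step.*

*Proof.* We use induction on the number of vertices of $H$. The cases $w=u$ and $p\le2$ are clear. Otherwise, let $Q$ be the path and let $H_i$ be a piece containing $w$. Consider the longest final segment of $Q$ within $H_i$, and let $y$ be the vertex where it starts. The vertices of this segment are open in $H_i$, so it suffices to show that $y$ is active in $H_i$.

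If $Q$ starts at $y$, then rule 1 applies. Otherwise $Q$ enters $y$ from $u$ or from another piece, so $y$ is on the upper path. If $u$ is open in $H$, then rule 3 applies.

If $u$ is not open in $H$, then $Q$ avoids $u$, and so $a\ge2$. If $Q$ enters $y$ from an earlier piece, then $y$ is the first vertex of $H_i$ and rule 2 applies. If it enters from a later piece, then $y$ is the last vertex of $H_i$. In $H-u$, this vertex separates the later pieces from the rest. Hence $Q$ started at an active vertex whose index is larger than that of $y$. Then $y$ was active in $H$, and rule 1 applies. ∎

**Lemma 6.** *In a Boltzmann triangulation whose faces are marked with probability $27/256$, the size of the largest cluster has an exponential tail.*

*Proof.* We start the exploration with type $(1,3)$. By Lemma 5, the cluster of the root vertex has at most $N$ vertices. By Lemmas 3 and 4, it suffices to verify the three conditions.

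*Condition (A).* Every active vertex other than $u$ stays active in some child, so $N\ge a$. A step with $p\ge3$ removes $F$ inner faces and creates at most $F$ holes. A hole with $p\le2$ takes at most two steps. Thus $N$ is at most linear in the size of the disk, which has finite expectation.

*Condition (B).* We take $X=2F$ for $p\ge3$ and $X=1$ otherwise. Rules 2 and 3 only concern the upper path, which also contains all vertices shared by two pieces. So the children have at most $a+\sum_i(b_i+2)\le a+2F$ active vertices.

For $0\le t<4/3$, define
$$w(t)=\sum_{k\ge1,\,b\ge0}t^{b+1}x^bs^kZ_{k+b+1}=ts\,\frac{B(s)-B(tx)}{s-tx}=t\,\frac{3/16-B(tx)}{1-3t/4}.$$
By (2), $w(1)=1/4$. In a list of $m$ pieces, some piece $i$ has $k_i\ge(p-2)/m$. For this piece, (1) gives
$$\frac{Z_{k_i+b_i+1}}{Z_p}\le Cm^{5/2}s^{\,p-k_i-b_i-1}=Cm^{5/2}s^{1-b_i}\prod_{l\ne i}s^{k_l}.$$
We insert this into (7) and sum over $m$, over $i$, and over the remaining parameters. Uniformly in $p$, this yields
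$$\mathbb E[t^F]\le C\sum_{m\ge1}m^{7/2}w(t)^{m-1}\sum_{b\ge0}t^{b+1}(3/4)^b.$$
The right side is finite for some $t>1$, since $w$ is continuous.

*Condition (C).* A pattern specifies the pairs $(k_l,b_l)$ before a main piece, the value $b$ of the main piece, the pairs after it, and whether $u$ is open. The value $k$ of the main piece is then determined by $p$. For finitely many patterns and large $p$, the main piece is the unique piece with the largest $k$, so the events are disjoint. By (1), the probability (7) converges to
$$s\,(3/4)^b\prod_{l\text{ not main}}x^{b_l}s^{k_l}Z_{k_l+b_l+1}.$$
We obtain $\pi$ by multiplying with $f^F$ if $u$ is open and with $1-f^F$ otherwise. The total mass is $4s/(1-w(1))^2=1$.

Let $\ell$ be the sum of the $k_l$ before the main piece. Let $g=b+1$ if $u$ is open, and $g=0$ otherwise. The first vertex of the main piece is $v_{1+\ell}$. This vertex and those selected by rule 1 number at most $\max\{a-1-\ell,1\}$, and rule 3 adds at most $g$ others. If $a=1$ and $g=0$, then no rule applies. So the bound $\bar a$ holds. Clearly $\pi(g=0,\ell\ge j)>0$ for all $j$.

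It remains to compare gain and loss. By (2),
$$\sum_{k\ge1,\,b\ge0}k\,x^bs^kZ_{k+b+1}=s\,\frac{d}{dy}\Big[y\,\frac{B(y)-B(x)}{y-x}\Big]_{y=s}=\frac14+\frac32-1=\frac34.$$
Hence $\mathbb E_\pi[\ell]=\frac34/(1-w(1))=1$. For the gain we have
$$\mathbb E_\pi[g]=\frac{s}{(1-w(f))^2}\sum_{b\ge0}(b+1)f^{b+1}(3/4)^b=\frac{sf}{(1-3f/4)^2\,(1-w(f))^2}.$$
This expression increases with $f$. Since $f=229/256<9/10$, we may bound it by its value at $9/10$.

Let $y=9x/10=243/2560$ and $z=16y/9=27/160$. The first four terms of $B$ give
$$B(y)\ge y\,(1+\tfrac23z+z^2+2z^3)>0.109.$$
Thus $w(9/10)<0.9\cdot0.0785/0.325<0.22$. Moreover, $0.9\,s/0.325^2<1.2$. Altogether,
$$\mathbb E_\pi[g]<\frac{1.2}{0.78^2}<1.98<2=1+\mathbb E_\pi[\ell].\qquad∎$$

### 3.4 Clusters in Maps

For general maps, Lemma 2 provides marks with probability $1/13$. We prove the cluster bound for the smaller probability $1/27$, because this stronger form also covers simple maps.

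**Lemma 7.** *In a Boltzmann map whose half-edges are marked with probability at least $1/27$, the size of the largest cluster has an exponential tail.*

*Proof.* Additional marks only shrink the clusters, so we assume that the probability is $1/27$. Let $x=1/12$, $s=6/5$, and $f=26/27$.

A hole of type $(a,p)$ is a Boltzmann map conditioned on root degree $p$, with independent marks on the half-edges at inner vertices. Let $e_0,\dots,e_{p-1}$ be the half-edges around the root vertex, starting at the root. The first $a$ of them are active. A step examines the edge containing $e_0$.

- Suppose that the edge is a loop whose other half is $e_{j+1}$. We remove it and take the maps on its two sides as children. The first child contains $e_1,\dots,e_j$, and the second contains $e_{j+2},\dots,e_{p-1}$. This case has probability $xW_jW_{p-2-j}/W_p$.
- Suppose that the edge leads to an inner vertex $u$ of degree $k$. We contract it, so that the other $k-1$ half-edges of $u$ take the place of $e_0$. They become active if and only if $u$ is open. This case has probability $xW_{p+k-2}/W_p$, and $u$ is then open with probability $f^k$.

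All other half-edges keep their status. In each child the active half-edges are consecutive, and we root the child at the first of them. For fixed $p$ and $j$ or $k$, both operations are bijections. The children are therefore independent holes, given their types.

Consider a path from the root vertex to an inner vertex $w$ that starts with an active half-edge and whose inner vertices are all open. If the step removes a loop, then the path lies in one child. If it contracts a vertex $u$ outside the path, then the path is unaffected. If it contracts a vertex $u\neq w$ on the path, then $u$ is open, and the part after $u$ starts with an active half-edge. By induction, $w$ is contracted in some step. Starting with $a=p$, the cluster of the root vertex thus has at most $N+1$ vertices.

*Conditions (A) and (B).* Each step removes one edge and at most two active half-edges, which gives (A). For (B), let $X=2$ for a loop and $X=k$ for a contraction. By (3), we have $W_{p+k-2}/W_p\le Cs^{-k}$ uniformly in $p\ge1$ and $k\ge1$. So $X$ has a uniformly bounded exponential moment.

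*Condition (C).* There are three kinds of patterns, whose limiting probabilities follow from (3). For a loop, the main child is the one whose degree is not prescribed.

| Pattern | Limiting probability | $g$ | $\ell$ |
|---|---|---|---|
| contraction, $u$ of degree $k\ge1$ | $xs^{2-k}$, times $f^k$ if $u$ is open and $1-f^k$ if not | $k-1$ if $u$ is open, else $0$ | $0$ |
| loop, first child of degree $j\ge0$ | $xs^{j+2}W_j$ | $0$ | $j+1$ |
| loop, second child of degree $j\ge0$ | $xs^{j+2}W_j$ | $0$ | $0$ |

The three rows have total mass $3/5$, $1/5$, and $1/5$. Finitely many patterns are disjoint for large $p$. The main child has at most $g+\max\{a-1-\ell,0\}\le\bar a$ active half-edges, and the second row shows that $\pi(g=0,\ell\ge j)>0$. By (3),
$$\mathbb E_\pi[\ell]=xs^2\big(W(s)+sW'(s)\big)=1,$$
whereas
$$\mathbb E_\pi[g]=x\sum_{k\ge1}(k-1)s^{2-k}f^k=\frac{xf^2}{(1-f/s)^2}=\frac{507}{256}<2.$$

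Thus Lemma 4 applies. By (3), the root degree $p$ of an unconditioned Boltzmann map has an exponential tail. For every $\varepsilon>0$ we have
$$\Pr[N\ge k]\le\Pr[p>\varepsilon k]+C^{\varepsilon k}e^{-\eta k}.$$
For small $\varepsilon$ this is exponentially small in $k$, and Lemma 3 completes the proof. ∎

To handle simple maps, we realize them as subgraphs of general maps and compare the marks.

**Lemma 8.** *In a Boltzmann simple map whose half-edges are marked with probability $1/9$, the size of the largest cluster has an exponential tail.*

*Proof.* We use two standard decompositions [5]. First, every map arises uniquely from a loopless map by inserting a sequence of loops into each corner, where each loop encloses an arbitrary map and the corner at the root is split in two. Second, every loopless map arises uniquely from a simple map by replacing each edge with a *bundle*. A bundle is a single edge, or a loopless map whose outer face is bounded by two parallel edges. Its two outer vertices are its *poles*. For the generating functions $M$, $L$, and $S$ of the three classes, counted by edges, this reads
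$$M(x)=\frac{L(y)}{1-xM(x)},\qquad y=\frac{x}{(1-xM(x))^2},\qquad L(y)=S(yL(y)).$$

Call a bundle, together with a sequence of loops after each of its half-edges, a *gadget*. A map is then a simple map whose edges are replaced by gadgets, with one additional sequence of loops at the root. At $x=1/12$ we have $M(x)=4/3$, $y=27/256$, and $L(y)=32/27$. The gadgets thus have total weight $yL(y)=1/8$. Consequently, the simple map $G$ underlying a Boltzmann map $\widehat G$ is a Boltzmann simple map. Given $G$, the gadgets are independent, and each gadget with $m$ edges has probability $8\cdot12^{-m}$.

Let $d$ and $d'$ be the degrees of the two poles within a random gadget. We root the gadget at the outer half-edge of the bundle that follows the outer face at the first pole. The result is a map whose root edge is not a loop, and it determines the gadget. By contracting the root edge, we see that the maps with such a root edge and end degrees $d,d'$ have total weight $W_{d+d'-2}/12$. Using (4), we get
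$$\mathbb E[d-1]\le\frac23\sum_{q\ge0}W_q\Big(q+\binom q2\Big)=\frac23\Big(\frac89+\frac{44}{27}\Big)<1.7,$$
and the same bound holds for $d'$. Since $\sum_{d+d'=q+2}(dd'-1)=2q+3\binom q2+\binom q3$, where $d,d'\ge1$, we also get
$$\mathbb E[dd'-1]\le\frac23\Big(\frac{16}9+\frac{44}9+\frac{304}{81}\Big)<7.$$

Now mark the half-edges of $\widehat G$ with probability $1/27$. For an edge of $G$, let $I$ and $I'$ indicate whether its first and its second pole have a marked half-edge within the gadget. Given $G$, these pairs are independent for different edges. By the union bound,
$$\Pr[I=1],\ \Pr[I'=1]<\frac1{10}<\frac19,\qquad\Pr[I+I'\ge1]<\frac15<\frac{17}{81},\qquad\Pr[I=I'=1]<\frac8{729}<\frac1{81}.$$
These are all nontrivial increasing events on $\{0,1\}^2$. The right-hand sides are their probabilities for two independent bits with mean $1/9$. By Strassen's theorem [21], we can couple $(I,I')$ so that it lies below two such bits.

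We use these bits as the marks on the half-edges of $G$. Then every inner vertex that is open in $G$ is also open in $\widehat G$. If the additional sequence of loops is empty, then the same holds for the root vertex. This event has probability $8/9$ and is independent of $G$ and its marks. Hence the probability that $G$ has a cluster of size at least $k$ is at most $9/8$ times the corresponding probability for $\widehat G$. The claim follows from Lemma 7. ∎

### 3.5 Treewidth of the Remainder

We now return to the uniform distributions and to the set $D$ of neighbors of witnesses.

**Theorem 9.** *Let $G$ be a random triangulation, a random map, or a random simple map of size $n$. There are constants $C$ and $\eta>0$ such that, for all $n$ and $t\ge0$,*
$$\Pr[\operatorname{tw}(G-D)\ge t]\le Cn^{5/2}e^{-\eta t^2}.$$

*Proof.* Let $\kappa$ be the size of the largest connected set of spared vertices. For a Boltzmann object, $\kappa$ has an exponential tail by Lemma 2 together with Lemma 6, 7, or 8. Conditioning on size $n$, an event of probability $\Theta(n^{-5/2})$, gives $\Pr[\kappa\ge k]\le Cn^{5/2}e^{-\eta k}$.

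All but at most three of the core vertices outside $D$ are spared. By planarity, the core without $D$ therefore has treewidth at most $3+O(\sqrt\kappa)$. The graph $G$ arises from its core by repeatedly adding a vertex whose neighbors form a clique of size at most 3. The same is true after deleting $D$ from both graphs. Hence $\operatorname{tw}(G-D)\le3+O(\sqrt\kappa)$, and the claim follows. ∎

With this bound, the main theorem is a short calculation.

**Theorem 1 (restated).** *Let $G$ be a random triangulation, a random map, or a random simple map of size $n$. Then VertexCover on $G$ can be solved in expected time $n\cdot2^{O(\sqrt{\log n})}$.*

*Proof.* We compute $D$ in linear time. We then find a tree decomposition of $G-D$, compute a minimum vertex cover of $G-D$ by dynamic programming, and add $D$. As shown at the beginning of this section, the result is optimal. The running time is $O(2^{c\operatorname{tw}(G-D)}n)$ for a constant $c$.

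By Theorem 9, there is a $t_0=O(\sqrt{\log n})$ such that $\Pr[\operatorname{tw}(G-D)\ge t]\le e^{-\eta t^2/2}$ for all $t\ge t_0$. Therefore,
$$\mathbb E\big[2^{c\operatorname{tw}(G-D)}\big]\le2^{ct_0}+\sum_{t\ge t_0}2^{ct}e^{-\eta t^2/2}=2^{O(\sqrt{\log n})}.\qquad∎$$

For triangulations the result does not depend on roots or embeddings, and for maps it extends to domination.

**Corollary 10.** *The following problems can be solved in expected time $n\cdot2^{O(\sqrt{\log n})}$.*

1. *VertexCover and IndependentSet on a uniformly random maximal planar graph with $n$ vertices, labeled or unlabeled.*
2. *IndependentSet and DominatingSet on a random map or a random simple map of size $n$.*

*Proof.* IndependentSet follows by taking complements. By Whitney's theorem, a maximal planar graph $G$ with $m=3n-6$ edges has a unique embedding up to reflection. It thus corresponds to $4m/|\mathrm{Aut}(G)|$ rooted triangulations and to $n!/|\mathrm{Aut}(G)|$ labeled graphs. So the labeled model has the same distribution of isomorphism types as the rooted one. In the unlabeled model, probabilities are larger by a factor of at most $4m$, which only affects the constant in $t_0$.

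For DominatingSet, a solution that misses the neighbor of a leaf contains that leaf, and the two can be exchanged. Hence some minimum dominating set contains $D$. It remains to find a smallest set in $G-D$ that dominates the vertices of $G-D$ without a neighbor in $D$. This takes time $2^{O(\operatorname{tw}(G-D))}n$, and we conclude as in Theorem 1. ∎

## 4 Discussion

In all three models, one application of a local rule lowers the typical treewidth to $O(\sqrt{\log n})$, which makes VertexCover almost linear on average. The proof depends on the inequality $\mathbb E[g]<1+\mathbb E[\ell]$, and thus on witnesses being frequent enough. The constants in this inequality can be compared with known values. If every vertex were open independently with probability $q$, the two explorations would have expected gain $4q$ and $3q$, against $1+\mathbb E[\ell]=2$. This matches the site percolation thresholds $1/2$ for triangulations [3] and $2/3$ for maps [19].

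Our theorem does not cover the uniform distribution on all labeled planar graphs with $n$ vertices. There a graph is counted once, regardless of its number of embeddings. Leaves are consequently rarer than in maps, and the neighbors of a vertex of degree 3 need not form a clique. Whether VertexCover can be solved in polynomial expected time in that model remains open, and a proof may have to account for repeated applications of the rule.

Two further questions concern the models treated here. We do not know whether DominatingSet is easy on random triangulations, where a vertex of degree 3 does not force a particular neighbor into the solution. Also, the factor $2^{O(\sqrt{\log n})}$ in our bound comes from charging every vertex for the worst component. An exponential tail for the component of a typical vertex, uniform in $n$, would give linear expected time.
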